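\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{lmm}{Lemma}[section]
\newtheorem{prp}[lmm]{Proposition}
\newtheorem*{mythm}{Theorem}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\cB{\mathcal B}
\def\cE{\mathcal E}
\def\cI{\mathcal I}
\def\cO{\mathcal O}
\def\I{\mathrm i}
\def\e{\mathrm e}
\def\al{\alpha}
\def\be{\beta}
\def\ep{\epsilon}
\def\om{\omega}
\def\ze{\zeta}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\tr{\operatorname{tr}}
\def\vol{\operatorname{vol}}
\def\Cov{\operatorname{Cov}}
\def\Prob{\operatorname{Prob}}
\def\har{\mathrm{har}}

\begin{document}

\title{Expected numbers of real lines on\\ orthogonally invariant random hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute, up to a factor polynomial in $n$, the expected number of real lines on a hypersurface of degree $2n\!-\!3$ in $\R\P^n$ drawn from any orthogonally invariant Gaussian ensemble. For all large $n$, we show that pure harmonics are the unique maximizer, as proposed by Ait El Manssour-Belotti-Meroni \cite{ABM}. Their expectation exceeds the square root of the complex count by a factor $(2.2426\ldots)^n\,n^{O(1)}$. The logarithmic square root law therefore holds for every ensemble, which disproves a conjecture of Lerario.
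\end{abstract}

\section{The harmonic maximum theorem}
\label{intro_sec}

A generic hypersurface of degree $2n\!-\!3$ in $\C\P^n$ contains a finite number $C_n$ of lines. By Zagier's appendix to \cite{GM},
\begin{equation}\label{Zagier_e}
C_n\sim\sqrt{27/\pi}\,(2n-3)^{2n-\frac72}.
\end{equation}
If the hypersurface is real, the number of real lines depends on its equation, but is at least $(2n\!-\!3)!!$ by \cite{FK} and \cite{OT}. Basu-Lerario-Lundberg-Peterson \cite{BLLP} showed that its average over the Kostlan ensemble equals $\sqrt{C_n}$ up to a factor $\e^{O(n)}$. The ratio of the logarithms of the real and complex counts thus tends to $\frac12$. This is the \textsf{square root law}.

The other invariant ensembles were studied for cubic surfaces in \cite{ABM}, where purely harmonic cubics are shown to have the most real lines on average. That paper asks for the expectation in all dimensions and proposes that pure harmonics maximize it in general. It also records Lerario's conjecture that for pure harmonics the limit of the ratio of the logarithms is larger than~$\frac12$.

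In this paper, we determine the expectation for every invariant ensemble up to a polynomial factor, prove the maximality of pure harmonics for all large $n$, and disprove Lerario's conjecture.

We fix $n\!\ge\!3$ and set
$$m\equiv n-1,\qquad d\equiv 2m-1=2n-3,\qquad \cO\equiv\{1,3,\ldots,d\}.$$
Let $f$ be a centered Gaussian form of degree $d$ on $\R^{n+1}$ whose law is $O(n\!+\!1)$-invariant. By Kostlan's classification \cite{Ko}, its covariance at unit vectors $x,y$ is
\begin{equation}\label{K_e}
\E f(x)f(y)=K\big(\langle x,y\rangle\big),\qquad K=\sum_{\ell\in\cO}w_\ell P_\ell,\qquad w_\ell\ge0,
\end{equation}
where the Gegenbauer polynomials $P_\ell$ are given by
\begin{equation}\label{Geg_e}
\sum_{\ell\ge0}P_\ell(\cos\theta)z^\ell=(1-z\e^{\I\theta})^{-m/2}(1-z\e^{-\I\theta})^{-m/2}.
\end{equation}
We call $f$ an \textsf{invariant ensemble} if $w_d\!>\!0$. This only excludes the multiples of $|x|^2$, whose real zero sets have lower degree. The ensemble is \textsf{harmonic} if $w_\ell\!=\!0$ for all $\ell\!<\!d$. We write $\cE(f)$ for the expected number of real lines on $\{f\!=\!0\}\subset\R\P^n$, and $\cE_n^{\har}$ for its value on the harmonic ensemble.

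Our formula involves the ratios of Fourier coefficients
\begin{equation}\label{mu_e}
\mu_k(f)\equiv\frac{\int_0^{2\pi}\cos\theta\,K'(\cos\theta)\,\e^{-\I k\theta}\,\mathrm d\theta}{\int_0^{2\pi}K(\cos\theta)\,\e^{-\I k\theta}\,\mathrm d\theta}\,,\qquad k\in\cO,
\end{equation}
and the constant
$$\kappa\equiv\e^{-2}\big(\sqrt2+\sqrt3\big)^{\sqrt6}=2.2426\ldots$$

\begin{mythm}
There exist absolute constants $c\!>\!0$ and $n_0$ with the following properties.
\begin{enumerate}
\item For every $n\!\ge\!3$ and every invariant ensemble $f$,
\begin{equation}\label{main_e}
\frac{c}{n^3}\prod_{k\in\cO}\mu_k(f)\le\cE(f)\le\prod_{k\in\cO}\mu_k(f).
\end{equation}
\item If $n\!\ge\!n_0$ and $f$ is not harmonic, then $\cE(f)<\cE_n^{\har}$.
\item As $n\!\to\!\infty$,
$$\cE_n^{\har}=\kappa^n\sqrt{C_n}\;n^{O(1)}\qquad\hbox{and}\qquad\frac{\log\cE(f)}{\log C_n}\longrightarrow\frac12,$$
where the convergence is uniform over all invariant ensembles.
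\end{enumerate}
\end{mythm}

The Kostlan ensemble has $K(t)\!=\!t^d$ and $\mu_k\!=\!d$ for all $k$. In this case \eqref{main_e} gives $\cE(f)\!=\!\sqrt{C_n}\,n^{O(1)}$, which replaces the exponential factor of \cite{BLLP} with a polynomial one. The case $n\!=\!3$ is compared with \cite{ABM} in Appendix~\ref{app}.

The reduction of $\cE(f)$ to a random determinant in Section~\ref{det_subs} follows \cite{BLLP} and \cite{ABM}. The main new step is Proposition~\ref{kernel_prp}, which locates the common kernel of all but five complex rows of this determinant. Two questions are not answered here:
\begin{itemize}
\item Does the second statement of the \textbf{Theorem} hold for $4\!\le\!n\!<\!n_0$? Our proof uses compactness and gives no numerical value for $n_0$.
\item What is the exact power of $n$ in the asymptotics of $\cE_n^{\har}$?
\end{itemize}

\section{The expected number of real lines}

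\subsection{Why a product should appear}

This subsection is only motivation, and no proof depends on it.

We will write $\cE(f)$ as $\prod\mu_k$ times $\E|\det J|/m!$, where $J$ is a Gaussian $2m\!\times\!2m$ matrix whose entries have average variance $\frac12$. For independent entries of this variance, the second factor would be about $(\pi m)^{-1/2}$. Each $\mu_k$ is largest for the harmonic ensemble, so the \textbf{Theorem} would follow.

The entries are far from independent: a typical complex row of $J$ is a function of its two neighbors. However, the correlation between different rows, evaluated at $\ze$ and $\ze'$ in $\C^m$, is proportional to $\sum\ze_i\ze_i'$. We will see that this bilinear form nearly vanishes on the common kernel of the distant rows. A given row then behaves as if it were independent of its neighbors.

\subsection{Setup and Fourier coefficients}

Let $u_k$ and $s_j$ be the coefficients of $\e^{\I k\theta}$ in $K(\cos\theta)$ and of $\e^{\I j\theta}$ in $K'(\cos\theta)$, respectively. Let
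$$\mu_k^{\har}\equiv d+\frac{d^2-k^2}{m}\,.$$

\begin{lmm}\label{mu_lmm}
If $f$ is an invariant ensemble, $k\!\in\!\cO$, and $\mu_k\!=\!\mu_k(f)$, then
$$u_k>0,\qquad s_{k-1}=(\mu_k+k)u_k,\qquad s_{k+1}=(\mu_k-k)u_k,\qquad k\le\mu_k\le\mu_k^{\har}.$$
Furthermore, $\mu_k\!=\!\mu_k^{\har}$ for all $k\!\in\!\cO$ if and only if $f$ is harmonic.
\end{lmm}

\begin{proof}
For $\ell\!\in\!\cO$, let $u_{k,\ell}$ be the coefficient of $\e^{\I k\theta}$ in $P_\ell(\cos\theta)$. By \eqref{Geg_e}, it is positive if $k\!\le\!\ell$ and zero otherwise. Thus $u_k\!\ge\!w_du_{k,d}\!>\!0$. By \eqref{mu_e} and the identity $\partial_\theta K(\cos\theta)=-\sin\theta\,K'(\cos\theta)$,
$$s_{k-1}+s_{k+1}=2\mu_ku_k,\qquad s_{k-1}-s_{k+1}=2ku_k.$$
The Gegenbauer differential equation \cite[Section~4.7]{Sz} can be written as
$$m\cos\theta\,P_\ell'(\cos\theta)=\big(\partial_\theta^2+\ell(\ell+m)\big)P_\ell(\cos\theta).$$
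It follows that
$$\mu_k=\sum_{\ell\in\cO,\;\ell\ge k}\frac{w_\ell u_{k,\ell}}{u_k}\bigg(\ell+\frac{\ell^2-k^2}{m}\bigg).$$
This is a weighted average of numbers which increase strictly with $\ell$, from $k$ to $\mu_k^{\har}$. For $k\!=\!1$, every $\ell$ with $w_\ell\!>\!0$ has positive weight. This gives the last claim.
\end{proof}

We identify $\C^N$ with the Euclidean space $\R^{2N}$. All determinants, traces, and covariance matrices are taken over $\R$. For $\ze,\ze'\!\in\!\C^m$, we write $\ze\!\cdot\!\ze'\equiv\sum\ze_i\ze_i'$, with no conjugation. A \textsf{standard complex Gaussian vector} has independent real and imaginary coordinates of mean $0$ and variance $\frac12$.

Let $G_0,G_2,\ldots,G_{d-1}$ be independent, with $G_0$ a standard Gaussian vector in $\R^m$ and the others standard complex Gaussian vectors in $\C^m$. For $\om\!\in\![-1,1]^{\cO}$ with $\om_d\!=\!1$, define an $\R$-linear map $J_\om\!:\C^m\!\to\!\C^{\cO}$ by
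\begin{equation}\label{J_e}
(J_\om\ze)_k\equiv\al_k\,G_{k-1}\!\cdot\!\ze+\be_k\,G_{k+1}\!\cdot\!\bar\ze,\qquad
\al_k\equiv\sqrt{\frac{1+\om_k}2},\quad\be_k\equiv\sqrt{\frac{1-\om_k}2}\,.
\end{equation}
The second term is absent for $k\!=\!d$. We call \eqref{J_e} \textsf{row} $k$ of $J_\om$.

If $G_0,\ldots,G_{d-1}$ are the standard basis vectors, then $J_\om$ is block triangular with determinant $\prod\al_k^2$. For $\om\!\in\![0,1]^{\cO}$, the polynomial $\det J_\om$ is therefore nonzero, and $J_\om$ is almost surely invertible.

\subsection{The determinant formula}
\label{det_subs}

\begin{prp}\label{KR_prp}
If $f$ is an invariant ensemble and $\om_k\!=\!k/\mu_k(f)$, then
\begin{equation}\label{KR_e}
\cE(f)=F(\om)\equiv\frac{\E|\det J_\om|}{m!}\prod_{k\in\cO}\frac{k}{\om_k}\,.
\end{equation}
\end{prp}

\begin{proof}
The lines on $\{f\!=\!0\}$ are the zeros of the section $\sigma(\Lambda)\!=\!f|_\Lambda$ of a rank $2m$ bundle over the Grassmannian of $2$-planes $\Lambda\!\subset\!\R^{n+1}$. We use the Kac-Rice formula \cite[Theorem~6.2]{AW}. If every $\sigma(\Lambda)$ is a nondegenerate Gaussian vector, it states that the expected number of zeros is the integral over the Grassmannian of
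\begin{equation}\label{density_e}
\big(\hbox{density of $\sigma(\Lambda)$ at }0\big)\cdot\E\big(|\det\mathrm d_\Lambda\sigma|\;\big|\;\sigma(\Lambda)=0\big).
\end{equation}
The zeros are then almost surely transverse by Sard's theorem, as $f$ ranges over a finite-dimensional space. By invariance, \eqref{density_e} does not depend on $\Lambda$. For the Hilbert-Schmidt metric on $\mathrm{Hom}(\Lambda,\Lambda^\perp)$, the Grassmannian has volume $(2\pi)^m/m!$; see \cite[Section~2.2]{BLLP}.

Take $\Lambda\!=\!\R^2\!\times\!0$ and $x(\theta)\!=\!(\cos\theta,\sin\theta,0)$. The process $f(x(\theta))$ is stationary with covariance $K(\cos(\theta\!-\!\theta'))$. As coordinates on the fiber we use its Fourier coefficients of orders $k\!\in\!\cO$, multiplied by $\sqrt{2/u_k}$. In these coordinates $\sigma(\Lambda)$ is a standard Gaussian vector in $\R^{2m}$, with density $(2\pi)^{-m}$ at $0$.

Let $\nu(\theta)\!\in\!\Lambda^\perp\!=\!\R^m$ be the normal part of the gradient of $f$ at $x(\theta)$. By invariance under the reflections in the normal coordinates, $f|_\Lambda$ and the $m$ components of $\nu$ are independent. Differentiating \eqref{K_e} shows that each component has covariance $K'(\cos(\theta\!-\!\theta'))$. We can thus write the coefficient of $\e^{\I j\theta}$ in $\nu$ as $\sqrt{s_j}\,G_j$ for $j\!=\!0,2,\ldots,d\!-\!1$.

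We identify $\C^m$ isometrically with $\mathrm{Hom}(\Lambda,\Lambda^\perp)$ by letting $\ze$ send $x(\theta)$ to $\Re(\ze\e^{\I\theta})$. Then $\mathrm d_\Lambda\sigma(\ze)$ is the function $\nu(\theta)\!\cdot\!\Re(\ze\e^{\I\theta})$. By Lemma~\ref{mu_lmm}, its $k$-th coordinate is
$$\frac1{\sqrt{2u_k}}\big(\sqrt{s_{k-1}}\,G_{k-1}\!\cdot\!\ze+\sqrt{s_{k+1}}\,G_{k+1}\!\cdot\!\bar\ze\big)=\sqrt{\mu_k}\,(J_\om\ze)_k.$$
Scaling a complex coordinate by $\sqrt{\mu_k}$ scales the determinant by $\mu_k$. This gives \eqref{KR_e}.
\end{proof}

We next compute the covariance of $J_\om$. Let $\Omega$ be the skew-symmetric operator on $\C^{\cO}$ which multiplies the $k$-th coordinate by $\I\om_k$. For $z\!\in\!\C$, let $S_z$ be the symmetric operator defined by
$$\langle\phi,S_z\phi'\rangle\equiv\Re\bigg(z\al_1^2\bar\phi_1\bar\phi_1'+z\!\sum_{k\in\cO,\,k<d}\!\be_k\al_{k+2}\big(\bar\phi_{k+2}\phi_k'+\bar\phi_{k+2}'\phi_k\big)\bigg).$$

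\begin{lmm}\label{cov_lmm}
For all $\ze,\ze'\!\in\!\C^m$,
\begin{equation}\label{cov_e}
2\,\E\,(J_\om\ze)(J_\om\ze')^{\top}=\Re(\ze\!\cdot\!\bar\ze')\,\mathrm{Id}+\Im(\ze\!\cdot\!\bar\ze')\,\Omega+S_{\ze\cdot\ze'}.
\end{equation}
The diagonal $2\!\times\!2$ blocks of $S_z$ are traceless. If $\om\!\in\![0,1]^{\cO}$, then $\tr S_z^2\le(m\!+\!2)|z|^2$.
\end{lmm}

\begin{proof}
We have $\langle\phi,J_\om\ze\rangle=\sum_j\Re(G_j\!\cdot\!y_j)$, where
$$y_0=\al_1\bar\phi_1\ze,\qquad y_j=\al_{j+1}\bar\phi_{j+1}\ze+\be_{j-1}\bar\phi_{j-1}\bar\ze\quad\hbox{for }j=2,4,\ldots,d-1.$$
Define $y_j'$ in the same way from $\phi'$ and $\ze'$. Then
$$2\,\E\langle\phi,J_\om\ze\rangle\langle\phi',J_\om\ze'\rangle=\Re\Big(y_0\!\cdot\!y_0'+\sum_jy_j\!\cdot\!\bar y_j'\Big).$$
Expanding this and using $\al_k^2\!+\!\be_k^2\!=\!1$ and $\al_k^2\!-\!\be_k^2\!=\!\om_k$, we obtain \eqref{cov_e}. The only nonzero diagonal block of $S_z$ is $\phi_1\!\mapsto\!z\al_1^2\bar\phi_1$, which is traceless. Finally,
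$$\tr S_z^2=|z|^2\Big(2\al_1^4+\sum_{k\in\cO,\,k<d}(1-\om_k)(1+\om_{k+2})\Big).$$
If $\om\!\in\![0,1]^{\cO}$, the $k$-th summand is at most $1\!-\!\om_k\!+\!\om_{k+2}$. The sum of these $m\!-\!1$ terms is at most~$m$.
\end{proof}

\section{Proof of the Theorem}

Below, $c$ and $C$ denote positive constants which do not depend on $m$ or $\om$ and may change from line to line. Dependence on a parameter $\ep$ is indicated by a subscript.

\subsection{Upper bounds for the moments}

Call a random $2m\!\times\!2m$ matrix \textsf{balanced} if its columns form $m$ independent centered Gaussian pairs $(X_i,Y_i)$ with $\Cov X_i\!+\!\Cov Y_i\!=\!\mathrm{Id}$. The matrix $J_\om$ is balanced for every $\om$. Indeed, if $e_i$ is the $i$-th basis vector of $\C^m$, then $J_\om(e_i)$ and $J_\om(\I e_i)$ involve only the $i$-th coordinates of the vectors $G_j$. By \eqref{cov_e}, their covariances are $\frac12(\mathrm{Id}\pm S_1)$.

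\begin{lmm}\label{upper_lmm}
If $M$ is balanced, then $\E|\det M|\le m!$ and $\E(\det M)^2\le m!\,(m\!+\!2)!$.
\end{lmm}

\begin{proof}
We use the standard base-times-height expansion. It writes $|\det M|$ as the product over $i$ of the areas spanned by $\Pi X_i$ and $\Pi Y_i$, where $\Pi$ is the orthogonal projection onto the complement of the preceding pairs. Condition on these pairs. If they are linearly dependent, the product is zero. Otherwise $\Pi$ has rank $2j$, with $j\!=\!m\!-\!i\!+\!1$. The $i$-th area is at most
$$\xi\equiv\tfrac12\big(|\Pi X_i|^2+|\Pi Y_i|^2\big),\qquad\hbox{and}\qquad\E\xi=\tfrac12\tr\Pi=j.$$
The covariance of $(X_i,Y_i)$ has norm at most $2$. Thus $\xi$ is a linear combination of squares of independent standard Gaussians with coefficients in $[0,1]$, and $\E\xi^2\!\le\!j(j\!+\!2)$. Both bounds follow by integrating out the pairs from the last to the first.
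\end{proof}

\subsection{The kernel of all but five rows}

In this subsection, $m\!\ge\!50$ and $\om\!\in\![0,1]^{\cO}$. We call $\om$ \textsf{moderate} if
$$\sum_{k\in\cO}\om_k^2\le\frac35m.$$
For $\ze,\ze'\!\in\!\C^m$, define $\rho(\ze,\ze')\!\ge\!0$ by
$$\rho(\ze,\ze')^2\equiv
\begin{cases}
|\ze\!\cdot\!\ze'|^2+\big(\Im(\ze\!\cdot\!\bar\ze')\big)^2&\hbox{if $\om$ is moderate};\\
|\ze\!\cdot\!\ze'|^2&\hbox{otherwise}.
\end{cases}$$
Fix a five-element subset $\cI\!\subset\!\cO$. Let $A\!:\R^{2m}\!\to\!\R^{2(m-5)}$ consist of the rows of $J_\om$ not in $\cI$, and let
$$W\equiv\ker A,\qquad V\equiv\sqrt{\det AA^\top}.$$
Almost surely, $V\!>\!0$ and $\dim_\R W\!=\!10$. The determinant of $J_\om$ is, up to sign, $V$ times the determinant of the restriction to $W$ of the rows in $\cI$. For $\ep\!\in\!(0,1)$, let $\cB_\ep$ be the event that $\rho(\ze,\ze')\!>\!\ep$ for some unit vectors $\ze,\ze'\!\in\!W$.

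\begin{prp}\label{kernel_prp}
For all $\om$ and $\cI$ as above,
$$\E V^{-2}\le\frac{C}{(m-2)!\,(m-4)!}\qquad\hbox{and}\qquad\Prob(\cB_\ep)\le C_\ep\,\e^{-c_\ep m}.$$
\end{prp}

\begin{proof}
\emph{Step 1: a density bound.} For $\ze_1,\ze_2\!\in\!\C^m$, let $\Gamma$ be twice the Gram matrix of the vectors $\Re\ze_1,\Im\ze_1,\Re\ze_2,\Im\ze_2$. Let $\Psi$ be twice the covariance of $(A\ze_1,A\ze_2)\!\in\!\R^{4(m-5)}$. We write $\tau$ for the trace of a matrix divided by its size.

By Lemma~\ref{cov_lmm}, $\Psi$ is a linear function $\Psi(\Gamma)$ of $\Gamma$, with $\Psi(\mathrm{Id})\!=\!\mathrm{Id}$ and $\tau(\Psi)\!=\!\tau(\Gamma)$. Every positive semidefinite $\Gamma$ arises from some pair $\ze_1,\ze_2$, so this function preserves positivity. Maps with these three properties satisfy the classical majorization inequality
\begin{equation}\label{Jensen_e}
\tau\big(h(\Psi)\big)\ge\tau\big(h(\Gamma)\big)\qquad\hbox{for concave }h;
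\end{equation}
see \cite{An}. We recall the reason. Write $\Gamma\!=\!\sum\gamma_iQ_i$ in terms of its spectral projections. If $v$ is a unit eigenvector of $\Psi$, its eigenvalue is the average of the $\gamma_i$ with weights $\langle v,\Psi(Q_i)v\rangle$. Jensen's inequality, summed over an orthonormal eigenbasis, gives \eqref{Jensen_e}.

The three terms of \eqref{cov_e} are orthogonal for the Hilbert-Schmidt product, and remain so after the coordinates in $\cI$ are deleted. Thus
\begin{align*}
\tau(\Gamma^2)&=\frac12\sum_{a,b=1}^2\Big(\big(\Re(\ze_a\!\cdot\!\bar\ze_b)\big)^2+\big(\Im(\ze_a\!\cdot\!\bar\ze_b)\big)^2+|\ze_a\!\cdot\!\ze_b|^2\Big),\\
\tau(\Psi^2)&\le\frac12\sum_{a,b=1}^2\Big(\big(\Re(\ze_a\!\cdot\!\bar\ze_b)\big)^2+t_1\big(\Im(\ze_a\!\cdot\!\bar\ze_b)\big)^2+t_2|\ze_a\!\cdot\!\ze_b|^2\Big),
\end{align*}
where
$$t_1=\frac1{m-5}\sum_{k\notin\cI}\om_k^2\le1,\qquad t_2=\frac{m+2}{2(m-5)}\le\frac23\,.$$
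If $\om$ is moderate, then also $t_1\!\le\!\frac23$. In either case,
$$\tau(\Gamma^2)-\tau(\Psi^2)\ge\tfrac13\rho(\ze_1,\ze_2)^2.$$

Let $U$ be the set of pairs with $|\ze_1|,|\ze_2|\!<\!1$. For almost every such pair, the eigenvalues of $\Gamma$ lie in $(0,4]$. The function $h(x)\!=\!\log x\!+\!x^2/32$ is concave on this interval, so \eqref{Jensen_e} gives
$$\log\det\Psi\ge(m-5)\Big(\log\det\Gamma+\tfrac1{24}\rho(\ze_1,\ze_2)^2\Big).$$
The density of $(A\ze_1,A\ze_2)$ is therefore everywhere at most
\begin{equation}\label{p_e}
p(\ze_1,\ze_2)\equiv\pi^{-2(m-5)}(\det\Gamma)^{-\frac{m-5}2}\exp\Big(\!-\frac{m-5}{48}\rho(\ze_1,\ze_2)^2\Big).
\end{equation}

\emph{Step 2: integration over the pairs.} The Gram map $Y\!\mapsto\!T\!=\!YY^\top$ pushes Lebesgue measure on the real $4\!\times\!m$ matrices forward to the measure
$$\frac{(2\pi)^{2m}}{64\pi^4\,(m-2)!\,(m-4)!}\,(\det T)^{\frac{m-5}2}\,\mathrm dT$$
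on the positive definite matrices. This is Wishart's formula \cite[Section~2.1]{Mu}, with the constant simplified by the duplication formula. Since $\Gamma\!=\!2T$, the power of the determinant and the factor $(2\pi)^{2m}$ cancel against \eqref{p_e} up to a constant. The image of $U$ is bounded independently of $m$. With $U_\ep\equiv U\!\cap\!\{\rho\!>\!\ep/2\}$, we obtain
\begin{equation}\label{intp_e}
\int_Up\le\frac{C}{(m-2)!\,(m-4)!}\,,\qquad\int_{U_\ep}p\le\frac{C\,\e^{-(m-5)\ep^2/192}}{(m-2)!\,(m-4)!}\,.
\end{equation}

\emph{Step 3: passage to the kernel.} Let $U'$ be $U$ or $U_\ep$, and let $B_r\!\subset\!\R^{4(m-5)}$ be the ball of radius $r$ about $0$. The volume of the set of pairs in $U'$ sent into $B_r$ by $A\!\oplus\!A$ is
$$V^{-2}\int_{B_r}\vol_{20}\big(U'\cap(A\!\oplus\!A)^{-1}(y)\big)\,\mathrm dy.$$
By Step~1, its expectation is at most $\vol(B_r)\int_{U'}p$. As $U'$ is open, the integrand is lower semicontinuous in $y$. We divide by $\vol(B_r)$, let $r\!\to\!0$, and apply Fatou's lemma:
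\begin{equation}\label{Fatou_e}
\E\Big(V^{-2}\vol_{20}\big(U'\cap(W\!\times\!W)\big)\Big)\le\int_{U'}p.
\end{equation}
For $U'\!=\!U$ the volume on the left is a positive absolute constant. This proves the first claim.

The function $\rho$ is the norm of an $\R$-bilinear map and satisfies $\rho(\ze,\ze')\!\le\!\sqrt2\,|\ze||\ze'|$. It is thus Lipschitz on $\bar U$ with an absolute constant. On the event $\cB_\ep$, the set $U_\ep\!\cap\!(W\!\times\!W)$ therefore has volume at least $c_\ep$.

To bound $\E V^2$, append to $A$ ten real rows of independent $N(0,\frac12)$ entries, independent of $A$. The resulting matrix is balanced, and the second moment of its determinant is $2^{-10}\,10!\;\E V^2$. By Lemma~\ref{upper_lmm}, $\E V^2\!\le\!m!\,(m\!+\!2)!$. The Cauchy-Schwarz inequality, \eqref{intp_e}, and \eqref{Fatou_e} now give
$$\Prob(\cB_\ep)^2\le\E V^2\cdot\E\big(V^{-2}\mathbf 1_{\cB_\ep}\big)\le C_\ep\,(m+2)^8\,\e^{-(m-5)\ep^2/192}.$$
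This proves the second claim.
\end{proof}

\subsection{The lower bound}

\begin{prp}\label{lower_prp}
For all $m\!\ge\!2$ and $\om\!\in\![0,1]^{\cO}$ with $\om_d\!=\!1$, we have $\E|\det J_\om|\ge c\,m!/m^3$.
\end{prp}

\begin{proof}
For each $m$, the left-hand side is a positive continuous function on a compact set. We can thus assume that $m$ is large.

Take $\cI\!=\!\{1,3,5,7,9\}$ and condition on the vectors $G_j$ with $j\!\ge\!10$. These determine $V$ and $W$. We have $|\det J_\om|\!=\!V|D|$, where $D$ is the determinant of the rows in $\cI$ in an orthonormal basis of $W$. The real and imaginary parts of the vectors in $W$ span a subspace of $\R^m$ of dimension at most $20$. Since $O(m)$ preserves $\rho$ and the joint law of $G_0,\ldots,G_8$, we can assume that $W\!\subset\!\C^{20}$.

The determinant $D$ is then a polynomial of degree at most $10$ in a fixed number of independent Gaussians. Let $D_{10}$ be its homogeneous part of degree $10$. It is obtained by deleting the term $\be_9G_{10}\!\cdot\!\bar\ze$ from row $9$. Thus $D_{10}$ depends only on the basis of $W$ and on $\om_1,\ldots,\om_9$, and does so continuously. All norms on a finite-dimensional space are equivalent, so
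$$\E|D|\ge c\,\|D_{10}\|,$$
where $\|\cdot\|$ is the Euclidean norm of the coefficients.

We claim that $D_{10}\!\neq\!0$ if $\ze\!\cdot\!\ze'\!=\!0$ for all $\ze,\ze'\!\in\!W$. In this case the nine random maps
$$\ze\mapsto G_j\!\cdot\!\ze\quad(j=0,2,\ldots,8),\qquad\ze\mapsto G_j\!\cdot\!\bar\ze\quad(j=2,4,6,8)$$
from $W$ to $\C$ are uncorrelated, hence independent. The first five have the same law, including the one with $j\!=\!0$. We can therefore choose $G_0,\ldots,G_8$ so that the last four maps vanish and the first five are the restrictions of any given $\C$-linear functionals. Every real subspace of $\C^{20}$ of dimension at least $2$ is mapped onto $\C$ by some $\C$-linear functional. Applying this five times, to $W$ and to the successive kernels, we obtain five functionals which map $W$ isomorphically onto $\C^5$. Since all $\al_k\!>\!0$, the claim follows.

By compactness, there is an absolute $\ep\!>\!0$ such that $\|D_{10}\|\!\ge\!c$ outside of $\cB_\ep$. By Proposition~\ref{kernel_prp} and Markov's inequality, $V\!\ge\!c\,m!/m^3$ with probability at least $\frac34$. By the same proposition, $\Prob(\cB_\ep)\!\le\!\frac14$ for large $m$. The conditional expectation of $|\det J_\om|$ is thus at least $c\,m!/m^3$ with probability at least~$\frac12$.
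\end{proof}

\subsection{Monotonicity}

\begin{prp}\label{mono_prp}
The following holds for all sufficiently large $m$. If $\om\!\in\!(0,1]^{\cO}$ is moderate, $\om_d\!=\!1$, and $\om'$ is obtained from $\om$ by replacing one coordinate $\om_k$, $k\!<\!d$, with a smaller positive number, then $F(\om')\!>\!F(\om)$.
\end{prp}

\begin{proof}
Let $D(t)$ be the determinant obtained from $\det J_\om$ by replacing $\om_k$ with $t\!\in\![-1,1]$. The determinant is a quadratic form in $(\al_k,\be_k)$. Thus
\begin{equation}\label{Dt_e}
D(t)=\frac{1+t}2\,D(1)+\frac{1-t}2\,D(-1)+\sqrt{1-t^2}\,R
\end{equation}
for a random variable $R$ which does not depend on $t$. Let $g(t)\!\equiv\!\E|D(t)|$. We first show that
\begin{equation}\label{key_e}
\E\big|D(1)-D(-1)\big|<2g(\om_k).
\end{equation}

Choose $\cI$ to contain $\{k\!-\!2,k,k\!+\!2\}\!\cap\!\cO$, and condition on all $G_j$ with $j\!\neq\!k\!\pm\!1$. These determine $V$ and $W$. Choose an orthonormal basis $\ze_1,\ldots,\ze_{10}$ of $W$, and let
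$$X\equiv(G_{k-1}\!\cdot\!\ze_a)_a,\qquad Y\equiv(G_{k+1}\!\cdot\!\bar\ze_a)_a,\qquad Z\equiv\big(G_{k-1}\!\cdot\!\bar\ze_a,\;G_{k+1}\!\cdot\!\ze_a\big)_a.$$
If $k\!=\!1$, we omit the entries $G_0\!\cdot\!\bar\ze_a$ from $Z$; they occur in no row. Since $\om$ is moderate, outside of $\cB_\ep$ we have
$$|\ze_a\!\cdot\!\ze_b|\le\ep,\qquad|\ze_a\!\cdot\!\bar\ze_b-\delta_{ab}|\le\ep.$$
The centered Gaussian vector $(X,Y,Z)$ then has covariance within $C\ep$ of that of a standard complex Gaussian vector.

On $W$, the rows $k\!\pm\!2$ are affine functions of $Z$, and the remaining rows other than row $k$ are constant. Hence
\begin{equation}\label{Theta_e}
D(t)=\Theta_Z\bigg[\sqrt{\frac{1+t}2}\,X+\sqrt{\frac{1-t}2}\,Y\bigg],\qquad\hbox{where}\quad\Theta_Z[v]\equiv\Theta_Z(\Re v,\Im v).
\end{equation}
Here $\Theta_Z$ is an alternating form on $\R^{10}$, equal to $\pm V$ times a determinant with eight prescribed real rows. It has rank at most $2$ for every $Z$, and it is a real polynomial of degree at most $4$ in $Z$.

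Let $\Theta$ be any nonzero polynomial family of forms with these two properties, and define $D(t)$ by \eqref{Theta_e}. Suppose first that $(X,Y,Z)$ is exactly standard. Given $Z$, every $D(t)$ is distributed as the same multiple of the determinant of a standard Gaussian $2\!\times\!2$ matrix. Moreover, $D(1)$ and $D(-1)$ are independent given $Z$. Such a determinant has density $\frac12\e^{-|x|}$, and the difference of two independent copies has density $\frac14(1\!+\!|x|)\e^{-|x|}$. Therefore
$$\E\big|D(1)-D(-1)\big|=\tfrac32\,\E|D(t)|>0\qquad\hbox{for all }t\in[-1,1].$$
Both expectations are homogeneous in $\Theta$ and are continuous in $\Theta$, $t$, and the covariance of $(X,Y,Z)$. The families $\Theta$ of coefficient norm $1$ form a compact set. There is thus an absolute $\ep\!>\!0$ such that, outside of $\cB_\ep$, the conditional expectations satisfy
$$\E\big|D(1)-D(-1)\big|\le\tfrac85\,\E|D(t)|.$$

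On $\cB_\ep$, we use the Cauchy-Schwarz inequality, Proposition~\ref{kernel_prp}, and Lemma~\ref{upper_lmm} for the balanced matrices with determinants $D(\pm1)$. Altogether,
$$\E\big|D(1)-D(-1)\big|\le\tfrac85\,g(\om_k)+C\e^{-cm}m!\,.$$
By Proposition~\ref{lower_prp}, this implies \eqref{key_e} for large $m$.

We now compare $s\!\equiv\!\om_k'$ with $t\!\equiv\!\om_k$. Let $\widetilde D$ be \eqref{Dt_e} with $R$ replaced by $-R$. Negating all $G_j$ with $j\!>\!k$ changes the sign of the second term of row $k$ and multiplies each later row by $-1$. Multiplication by $-1$ on $\C$ has determinant $1$. This substitution thus turns $D$ into $\widetilde D$, and so $\E|\widetilde D(s)|\!=\!g(s)$.

Since $0\!<\!s\!<\!t\!\le\!1$, we have $\sqrt{1\!-\!t^2}\le\sqrt{1\!-\!s^2}$. By \eqref{Dt_e}, there is a number $q\!\in\![0,1]$ such that
$$D(t)=\frac{t-s}2\big(D(1)-D(-1)\big)+q\,D(s)+(1-q)\,\widetilde D(s).$$
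The triangle inequality and \eqref{key_e} give $g(t)<(t\!-\!s)g(t)+g(s)$. It follows that
$$g(s)>\big(1-(t-s)\big)g(t)\ge\frac st\,g(t).$$
By \eqref{KR_e}, this is the inequality $F(\om')\!>\!F(\om)$.
\end{proof}

\subsection{Conclusion of the proof}

Let $f$ be an invariant ensemble, $\om_k\!=\!k/\mu_k(f)$, and $\om_k^{\har}\!=\!k/\mu_k^{\har}$. By Lemma~\ref{mu_lmm},
$$0<\om_k^{\har}\le\om_k\le1,\qquad\om_d^{\har}=\om_d=1.$$
The first statement of the \textbf{Theorem} follows from Proposition~\ref{KR_prp}, Lemma~\ref{upper_lmm}, and Proposition~\ref{lower_prp}.

For the second statement, let $m$ be large and suppose that $f$ is not harmonic. Then $\om\!\neq\!\om^{\har}$ by Lemma~\ref{mu_lmm}. If $\om$ is moderate, we lower its coordinates to those of $\om^{\har}$ one at a time. All intermediate vectors are moderate, so $F(\om)\!<\!F(\om^{\har})$ by Proposition~\ref{mono_prp}.

Suppose that $\om$ is not moderate. Since $\mu_k^{\har}\!\ge\!d$,
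$$\sum_{k\in\cO}(\om_k^{\har})^2\le\sum_{k\in\cO}\frac{k^2}{d^2}=\frac{m(2m+1)}{3(2m-1)}\le\frac25m\qquad\hbox{if }m\ge6.$$
If $0\!<\!x\!\le\!y\!\le\!1$, then $y^2\!-\!x^2\le2\log(y/x)$. Thus
$$2\sum_{k\in\cO}\log\frac{\mu_k^{\har}}{\mu_k(f)}\ge\sum_{k\in\cO}\big(\om_k^2-(\om_k^{\har})^2\big)>\frac m5\,.$$
Applying \eqref{main_e} to $f$ and to the harmonic ensemble, we obtain
$$\cE(f)\le\e^{-m/10}\prod_{k\in\cO}\mu_k^{\har}\le Cn^3\e^{-m/10}\,\cE_n^{\har}<\cE_n^{\har}$$
for large $m$. This proves the second statement.

For the third statement, note that $\mu_k^{\har}/d=3-2(k/2m)^2+O(1/m)$ uniformly in $k$. Comparing the sum with an integral gives
$$\sum_{k\in\cO}\log\frac{\mu_k^{\har}}d=m\int_0^1\log(3-2x^2)\,\mathrm dx+O(1).$$
The integral equals $\sqrt6\log(\sqrt2\!+\!\sqrt3)-2=\log\kappa$. By \eqref{Zagier_e}, $d^m\!=\!\sqrt{C_n}\,n^{O(1)}$. The formula for $\cE_n^{\har}$ now follows from \eqref{main_e}. Finally, $k\!\le\!\mu_k(f)\!\le\!3d$ for every invariant ensemble. By \eqref{main_e} and \eqref{Zagier_e},
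$$\log\cE(f)=n\log n+O(n),\qquad\log C_n=2n\log n+O(n),$$
with absolute implied constants. This completes the proof of the \textbf{Theorem}.

\appendix
\section{Comparison with the formulas of \cite{ABM} for cubic surfaces}
\label{app}

For $n\!=\!3$, we have $\mu_3\!=\!3$ and $1\!\le\!\mu_1\!\le\!7$. The ensembles in \cite{ABM} are indexed by $\lambda\!\in\![0,1]$, which is related to our parameter by
$$\mu_1=\frac{14\lambda^2+(1-\lambda)^2}{2\lambda^2+(1-\lambda)^2}\,.$$
In these terms, \cite[Theorem~1]{ABM} reads
$$\cE(f)=\frac{3(\mu_1+1)^{3/2}}{\sqrt{3\mu_1-1}}-3.$$
The table compares this value with the upper bound in \eqref{main_e}.
$$\renewcommand{\arraystretch}{1.4}
\begin{array}{|c|c|c|c|c|}\hline
\hbox{ensemble}&\lambda&\mu_1&\cE(f)&\mu_1\mu_3\\\hline\hline
\hbox{degenerate limit}&0&1&3&3\\\hline
\hbox{Kostlan}&1/3&3&6\sqrt2-3&9\\\hline
\hbox{harmonic}&1&7&24\sqrt{2/5}-3&21\\\hline
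\end{array}$$

\begin{thebibliography}{BLLP}

\bibitem[ABM]{ABM} R.~Ait El Manssour, M.~Belotti, and C.~Meroni,
{\it Real lines on random cubic surfaces},
Arnold Math.~J.~7 (2021), 541--559; arXiv:1910.07326.

\bibitem[An]{An} T.~Ando,
{\it Majorization, doubly stochastic matrices, and comparison of eigenvalues},
Linear Algebra Appl.~118 (1989), 163--248.

\bibitem[AW]{AW} J.-M.~Aza\"is and M.~Wschebor,
{\it Level Sets and Extrema of Random Processes and Fields}, Wiley, 2009.

\bibitem[BLLP]{BLLP} S.~Basu, A.~Lerario, E.~Lundberg, and C.~Peterson,
{\it Random fields and the enumerative geometry of lines on real and complex hypersurfaces},
Math.~Ann.~374 (2019), 1773--1810; arXiv:1610.01205.

\bibitem[FK]{FK} S.~Finashin and V.~Kharlamov,
{\it Abundance of real lines on real projective hypersurfaces},
IMRN (2013), no.~16, 3639--3646.

\bibitem[GM]{GM} D.~Gr\"unberg and P.~Moree,
{\it Sequences of enumerative geometry: congruences and asymptotics}, with an appendix by D.~Zagier,
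Experiment.~Math.~17 (2008), no.~4, 409--426.

\bibitem[Ko]{Ko} E.~Kostlan,
{\it On the expected number of real roots of a system of random polynomial equations},
Foundations of Computational Mathematics (Hong Kong, 2000), 149--188, World Scientific, 2002.

\bibitem[Mu]{Mu} R.~Muirhead,
{\it Aspects of Multivariate Statistical Theory}, Wiley, 1982.

\bibitem[OT]{OT} C.~Okonek and A.~Teleman,
{\it Intrinsic signs and lower bounds in real algebraic geometry},
J.~Reine Angew.~Math.~688 (2014), 219--241.

\bibitem[Sz]{Sz} G.~Szeg\H{o},
{\it Orthogonal Polynomials}, 4th ed., AMS Colloquium Publications~23, 1975.

\end{thebibliography}
\end{document}
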